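\documentclass[twoside,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{assump}[subsubsection]{Assumption}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsubsection}

\newcommand{\X}{\mathcal{X}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
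\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\length}{length}

\title[Vector Bundles Without Locally Free Limits]{On Vector Bundles Without Locally Free Limits on Smooth Proper Varieties and K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\X$ be smooth and proper over a discrete valuation ring. We prove that a vector bundle on the generic fiber of $\X$ need not extend to a vector bundle on $\X$, even after enlarging the ring, taking direct sums of copies and adding trivial summands. Such bundles exist for every non-projective resolution of a projective variety with one-dimensional exceptional locus. They also exist for a compact K\"ahler threefold and for smooth projective orbifold surfaces. For Hironaka's threefold we write down an example of rank two over any discrete valuation ring.
\end{abstract}
\maketitle

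\section{Introduction}
Throughout, $R$ denotes a discrete valuation ring with fraction field $K$, residue field $\kappa$ and normalized valuation $v$. An \emph{extension} of $R$ is an injective local homomorphism $R\to R'$ of discrete valuation rings. We write $K'$ for the fraction field of $R'$.

Let $\X$ be a smooth proper algebraic space over $R$. We say that a vector bundle $E$ on $\X_K$ \emph{has a locally free limit} if, for some extension $R'$, the bundle $E_{K'}$ is the restriction of a vector bundle on $\X_{R'}$. No stability condition is imposed on the limit. Our subject is the question of whether every vector bundle has such a limit. This is the existence part of the valuative criterion for the stack of all maps from the fibers of $\X$ to $BGL_r$.

The answer is positive for line bundles and for families of curves, because in these cases a reflexive extension is locally free. In higher dimensions the standard limits are obtained by giving something up. Langton's theorem \cite{La} keeps $\X$ and allows the limit to be a torsion-free sheaf. Flattening \cite{RG} keeps local freeness and blows up the special fiber of $\X$; for a compactification of moduli of bundles on surfaces by modified special fibers, see \cite{MTT}. There are classical local obstructions to extending a bundle across a subset of codimension at least three \cite{Ho}. Across a smooth divisor in a smooth variety over an infinite field there is no local obstruction, by the theorem of Bhatwadekar and Rao \cite{BR}. To our knowledge it has been open whether there is a global one for a smooth proper family.

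We show that there is. It already appears for constant families, with fibers of the following kind.
\begin{assump}\label{small}
The field $k$ is algebraically closed, and $X$ is a connected smooth proper algebraic space over $k$. There are a projective variety $Y$, a finite set $P\subset Y$ of closed points and a morphism $\pi:X\to Y$, such that $\pi$ is an isomorphism over $Y\setminus P$ and $\dim\pi^{-1}(P)\le 1$.
\end{assump}
This holds for instance for all small resolutions of projective threefolds with ordinary double points. Our first theorem covers every non-projective space in this class.
\begin{theorem}\label{main}
Let $X$ satisfy Assumption \ref{small}, and suppose that $X$ is not projective. Put $R=k[[t]]$ and $\X=X_R$. Then there is a vector bundle $E$ on $X_K$ such that none of the bundles
$$E^{\oplus m}\oplus\sO^{\oplus l},\qquad m\geq 1,\ l\geq 0,$$
has a locally free limit.
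\end{theorem}

For Hironaka's non-projective threefold a direct construction gives the smallest possible rank, and it works in mixed characteristic as well.
\begin{theorem}\label{hir}
There is a smooth proper scheme $X$ of relative dimension three over $\ZZ$ with the following property. For every discrete valuation ring $R$ there is a vector bundle $E$ of rank two on $X_K$ such that none of the bundles $E^{\oplus m}\oplus\sO^{\oplus l}$, $m\geq1$, $l\geq0$, has a locally free limit with respect to $X_R$.
\end{theorem}
\begin{corollary}\label{cor}
\hfill
\begin{enumerate}
\item[{\rm (i)}] For every $R$, every $n\geq3$ and every $r\geq2$, there is a smooth proper $R$-scheme of relative dimension $n$ whose generic fiber carries a vector bundle of rank $r$ with no locally free limit.
\item[{\rm (ii)}] For $X$ as in Theorem \ref{hir}, there is a vector bundle of rank two on $X_\QQ$ which does not extend to a vector bundle on $X_{\sO_F}$ for any number field $F$.
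\end{enumerate}
\end{corollary}

The same question can be asked for a compact complex manifold and a family of bundles over a punctured disc. The examples above are not K\"ahler, but a K\"ahler metric does not remove the obstruction. Let $\Delta$ be a disc centered at $0\in\CC$, and put $\Delta^*=\Delta\setminus\{0\}$.
\begin{theorem}\label{kahler}
There are a compact K\"ahler threefold $X$ and a coherent sheaf $\F$ on $X\times\Delta$, locally free of rank two on $X\times\Delta^*$, with the following property. For any integers $e,m\geq1$, $l\geq0$ and any disc $\Delta'$ centered at $0$, there is no holomorphic vector bundle $\V$ on $X\times\Delta'$ such that
$$\V_z\simeq\F_{z^e}^{\oplus m}\oplus\sO_X^{\oplus l}\quad\text{for all small }z\neq0.$$
\end{theorem}

The three theorems rest on one numerical invariant. It is attached to an effective $1$-cycle on which all line bundles have degree zero. It depends only on the generic fiber of a sheaf, and it has a definite sign when a locally free limit exists. A projective scheme contains no such cycle, so \emph{we do not settle the question for smooth projective schemes}. We do show that the answer is negative for smooth Deligne-Mumford surfaces with projective coarse moduli space (Proposition \ref{orb}).

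Section \ref{pf} introduces the invariant and contains the proof of Theorem \ref{main}. Section \ref{other} treats K\"ahler manifolds and orbifolds. Hironaka's threefold is the subject of Section \ref{hironaka}, where Theorem \ref{hir} and Corollary \ref{cor} are proved.

\section{Proof of \ref{main}}\label{pf}
\subsection{}\label{inv}
Let $\X$ be a smooth proper algebraic space over $R$.
\begin{definition}\label{null}
A \emph{null system} on $\X$ is a finite collection of quadruples $(\Gamma_i,\iota_i,\theta_i,m_i)$, where
\begin{enumerate}
\item $\Gamma_i$ is a smooth proper curve over $R$ with geometrically connected fibers,
\item $\iota_i:\Gamma_i\to\X$ is a morphism over $R$,
\item $\theta_i$ is a line bundle on $\Gamma_i$ with $H^0(\Gamma_i,\theta_i)=H^1(\Gamma_i,\theta_i)=0$, and
\item $m_i$ is a positive integer,
\end{enumerate}
such that
\begin{equation}\label{degzero}
\sum_i m_i\deg\iota_i^*M=0
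\end{equation}
for every field extension $\kappa'$ of $\kappa$ and every line bundle $M$ on $\X_{\kappa'}$.
\end{definition}
The base change of a null system to an extension of $R$ is again a null system. Fix one for the rest of Sections \ref{inv} and \ref{sign}. For a coherent sheaf $\F$ on $\X$ put
$$H_i^q(\F)=H^q(\Gamma_i,L\iota_i^*\F\otimes\theta_i).$$
These are finitely generated $R$-modules. Since $\X$ is regular, $\F$ is a perfect complex, and they vanish for all but finitely many $q$.

\begin{definition}\label{nu}
A coherent sheaf $E$ on $\X_K$ is \emph{neutral} if
$$H^q(\Gamma_{i,K},L\iota_i^*E\otimes\theta_i)=0\quad\text{for all } i,q.$$
A \emph{model} of $E$ is a coherent sheaf $\F$ on $\X$ with $\F_K\simeq E$. If $\F$ is a model of a neutral sheaf, the modules $H^q_i(\F)$ have finite length, and we set
$$\nu(\F)=\sum_i m_i\sum_q(-1)^q\length_R H_i^q(\F).$$
\end{definition}
\begin{remark}\label{triv}
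\hfill
\begin{enumerate}
\item[(i)] By the long exact sequence of cohomology, $\nu$ is additive on short exact sequences of models of neutral sheaves.
\item[(ii)] Let $\F$ be a vector bundle on $\X$ such that every $\iota_i^*\F$ is trivial. Then all the $H^q_i(\F)$ vanish. Hence $\F_K$ is neutral and $\nu(\F)=0$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{vert}
If $\F_K=0$, then $\nu(\F)=0$.
\end{lemma}
\begin{proof}
The sheaf $\F$ is killed by a power of a uniformizer. By additivity we may assume that it is the direct image of a coherent sheaf $Q$ on $\X_\kappa$. Both $\X$ and $\Gamma_i$ are flat over $R$. Therefore $L\iota_i^*\F$ is the direct image of the complex $Q_i=L\iota_{i,\kappa}^*Q$ on $\Gamma_{i,\kappa}$, and
$$\nu(\F)=\sum_i m_i\,\chi(\Gamma_{i,\kappa},Q_i\otimes\theta_i).$$
Since $\chi(\Gamma_{i,\kappa},\theta_i)=0$, the Riemann-Roch theorem gives $\chi(Q_i\otimes\theta_i)=\deg\det Q_i$. The space $\X_\kappa$ is smooth, so $Q$ is perfect and has a determinant line bundle. The determinant commutes with derived pullback \cite{KM}. Thus
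$$\nu(\F)=\sum_i m_i\deg\iota_i^*\det Q,$$
which is zero by (\ref{degzero}).
\end{proof}

\begin{lemma}\label{prop}
\hfill
\begin{enumerate}
\item[{\rm (i)}] If $E$ is neutral, the integer $\nu(\F)$ is the same for all models $\F$ of $E$. We denote it by $\nu(E)$.
\item[{\rm (ii)}] Let $0\to E'\to E\to E''\to0$ be an exact sequence of coherent sheaves on $\X_K$. If two of its terms are neutral, then so is the third, and $\nu(E)=\nu(E')+\nu(E'')$.
\item[{\rm (iii)}] Let $R'$ be an extension with ramification index $e$. If $E$ is neutral, then $E_{K'}$ is neutral and $\nu(E_{K'})=e\,\nu(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Models exist, because a coherent sheaf on an open subspace of a Noetherian algebraic space has a coherent extension. By Lemma \ref{vert}, dividing a model by its $R$-torsion does not change $\nu$. Let $\F$ and $\F'$ be two models without $R$-torsion, and let $\varpi$ be a uniformizer. For $a\gg0$, multiplication by $\varpi^a$ on $E$ extends to an injection $\F\to\F'$. Its cokernel is zero on $\X_K$, so Lemma \ref{vert} gives (i).

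The first claim of (ii) follows from the long exact sequence. For the second, take a model $\F$ of $E$ without $R$-torsion. Then $\F'=\F\cap E'$ is a model of $E'$ and $\F/\F'$ is a model of $E''$, and Remark \ref{triv} (i) applies.

Finally, $R'$ is flat over $R$, so $H^q_i(\F_{R'})=H^q_i(\F)\otimes_RR'$. Tensoring with $R'$ multiplies lengths by $e$. This gives (iii).
\end{proof}

The next formula will be used for the examples of rank two.
\begin{lemma}\label{div}
Let $Z\subset\X$ be an effective Cartier divisor, and let $L$ be a line bundle on $Z$. Suppose that the subscheme $\iota_i^{-1}(Z)$ is the divisor $a_i\Gamma_{i,\kappa}$, for integers $a_i\geq0$. Then $L_K$, viewed as a sheaf on $\X_K$, is neutral, and
$$\nu(L_K)=\sum_{a_i>0}m_i\,a_i\deg(\iota_i^*L|_{\Gamma_{i,\kappa}}).$$
\end{lemma}
\begin{proof}
A local equation of $Z$ pulls back to a nonzerodivisor on $\Gamma_i$. Hence the derived pullback of $L$ is a line bundle on $a_i\Gamma_{i,\kappa}$, placed in degree zero. It has a filtration with $a_i$ graded pieces, each isomorphic to $\iota_i^*L|_{\Gamma_{i,\kappa}}$. Now apply the Riemann-Roch theorem.
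\end{proof}

\subsection{The obstruction}\label{sign}
\begin{proposition}\label{obs}
Let $E$ be a neutral vector bundle on $\X_K$ with $\nu(E)>0$. Then none of the bundles $E^{\oplus m}\oplus\sO^{\oplus l}$, $m\geq1$, $l\geq0$, has a locally free limit.
\end{proposition}
\begin{proof}
Suppose that $\V$ is a vector bundle on $\X_{R'}$ extending one of them, where $R'$ has ramification index $e$. By Lemma \ref{prop} and Remark \ref{triv} (ii), the bundle $\V_{K'}$ is neutral and
$$\nu(\V)=e\,m\,\nu(E)>0.$$
On the other hand, $L\iota_i^*\V\otimes\theta_i$ is a vector bundle on a relative curve, so $H_i^q(\V)=0$ for $q\neq0,1$. The $R'$-module $H^0_i(\V)$ is torsion-free and of finite length, hence zero. It follows that
$$\nu(\V)=-\sum_i m_i\length_{R'}H^1_i(\V)\leq0,$$
a contradiction.
\end{proof}
\begin{remark}
The length of $H^1_i(\V)$ is the order of vanishing of a determinantal theta function. Such functions are classical: they define Barth's divisor of jumping lines \cite{Ba} and the theta divisors used by Faltings \cite{Fa}. What is special to a null system is that the weighted sum of these orders can be computed from any model, locally free or not.
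\end{remark}

From now until the end of Section \ref{pf}, $X$ and $R=k[[t]]$ are as in Theorem \ref{main}. Three steps remain. We use the failure of projectivity to find a null system. We then produce a sheaf with positive invariant, supported in codimension two. Lastly we replace this sheaf by a syzygy bundle.

\subsection{Construction of a null system}\label{cons}
Let $C_1,\dots,C_s$ be the irreducible curves contained in $\pi^{-1}(P)$.
\begin{lemma}\label{gordan}
There are integers $m_i\geq0$, not all zero, such that $\sum_i m_i\deg M|_{C_i}=0$ for every field extension $k'$ of $k$ and every line bundle $M$ on $X_{k'}$.
\end{lemma}
\begin{proof}
Suppose that a line bundle on $X$ has positive degree on every $C_i$. Then it is ample on every fiber of $\pi$. For a proper morphism of Noetherian algebraic spaces, a line bundle which is ample on every fiber is relatively ample (see \cite{SP}). So $X$ would be projective, contrary to our hypothesis.

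The degree vectors $(\deg M|_{C_i})_i$, for $M\in\Pic(X)$, therefore span a subspace of $\QQ^s$ containing no vector with all coordinates positive. By Gordan's theorem of the alternative, such a subspace is orthogonal to a nonzero vector with nonnegative rational coordinates. Clearing denominators proves the assertion for $k'=k$.

A line bundle on $X_{k'}$ comes from a line bundle on $X\times T$, for some integral $k$-variety $T$. Its degrees on the $C_i$ are constant along $T$. Restricting to a $k$-point of $T$ gives the general case.
\end{proof}
For each $i$ with $m_i>0$, let $\Gamma_i$ be the base change to $R$ of the normalization of $C_i$, and let $\iota_i$ be the natural map to $X_R$. On a smooth projective curve of genus $g$ over $k$, a general line bundle of degree $g-1$ has no cohomology. Take for $\theta_i$ the pullback of such a line bundle. This defines a null system on $X_R$. We number the curves so that $m_1>0$.

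\subsection{A sheaf of codimension two}
\begin{lemma}\label{codimtwo}
There is a coherent sheaf $Q$ on $X_K$ whose support is disjoint from $\pi^{-1}(P)_K$ and which satisfies $\nu(Q)=m_1$.
\end{lemma}
Note that any sheaf with such a support is neutral.
\begin{proof}
Choose a closed point $x\in C_1$ at which $\pi^{-1}(P)_{\rm red}$ is smooth. Let $(U,u)\to(X,x)$ be an affine \'etale neighborhood. Let $f$ be a function on $U$ whose restriction to the preimage of $C_1$ is a uniformizer at $u$. After shrinking $U$, the hypersurface $\Sigma^\circ=\{f=0\}$ is smooth and connected, and it meets the preimage of $\pi^{-1}(P)$ only at $u$.

The map $\Sigma^\circ\to X$ is quasi-finite and separated. By Zariski's Main Theorem (\cite{LMB}, Th\'eor\`eme 16.5) it factors as an open immersion $\Sigma^\circ\subset\Sigma$ followed by a finite morphism $g:\Sigma\to X$. We may take $\Sigma$ to be integral. Consider the Stein factorization
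$$\Sigma\overset{\sigma}{\longrightarrow}\overline{\Sigma}\longrightarrow Y$$
of $\pi\circ g$. The variety $\overline{\Sigma}$ is finite over $Y$, hence projective, and the preimage $\overline{P}\subset\overline{\Sigma}$ of $P$ is finite. The point $u$ is isolated in its fiber over $Y$, and the fibers of $\sigma$ are connected. Hence $\sigma^{-1}(\sigma(u))=\{u\}$.

Choose sections $h_0,h_1$ of a sufficiently ample line bundle on $\overline{\Sigma}$, such that $\sigma(u)$ is the only point of $\overline{P}$ at which $h_0$ vanishes, and such that $h_1(\sigma(u))\neq0$. Let $Z\subset\Sigma_R$ be the zero locus of $h=\sigma^*(h_0+th_1)$, and put
$$\sQ=g_*\sO_Z,\qquad Q=\sQ_K.$$
The value of $h_0+th_1$ at a point of $\overline{P}$ other than $\sigma(u)$ is a unit of $R$. Its value at $\sigma(u)$ is a unit times $t$. So the closed point $(u,0)$ is the only point of $Z$ lying over $P$. In particular the support of $Q$ is disjoint from $\pi^{-1}(P)_K$. Moreover $L\iota_i^*\sQ=0$ for $i\neq1$, and $L\iota_1^*\sQ$ is supported at the unique point of $\Gamma_1$ over $(x,0)$.

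Let $\widehat{\sO}$ be the completed local ring of $U_R$ at $(u,0)$. Since $(u,0)$ is the only point of $Z$ over $(x,0)$, the completed stalk of $\sQ$ is $\widehat{\sO}/(f,\tilde h)$, where $\tilde h$ lifts a local equation of $Z$. On $\Gamma_1$ the function $f$ is a local coordinate along the curve, and $\tilde h$ is a unit times $t$ modulo $f$. Thus $(f,\tilde h)$ restricts to a regular system of parameters on $\Gamma_1$, and it is part of a regular system of parameters of $\widehat{\sO}$. The Koszul complex now shows that $L\iota_1^*\sQ$ is a skyscraper sheaf of length one in degree zero. Hence $\nu(Q)=m_1$.
\end{proof}

\subsection{Conclusion of the proof of \ref{main}}
Let $Q$ be the sheaf of Lemma \ref{codimtwo}. Since $\pi$ is an isomorphism over $Y\setminus P$, we have $Q=\pi^*\overline{Q}$ for a coherent sheaf $\overline{Q}$ on $Y_K$ which vanishes near $P$. Fix an ample line bundle $\sO_Y(1)$ and an even integer $j\geq\max(2,\dim X)$. Choose an exact sequence
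$$0\to\overline{E}\to B_{j-1}\to\cdots\to B_0\to\overline{Q}\to0$$
on $Y_K$ in which each $B_a$ is a finite direct sum of powers of $\sO_Y(1)$.

Away from $P$ the variety $Y_K$ is smooth of dimension at most $j$, so $\overline{E}$ is locally free there. Near $P$ we have $\overline{Q}=0$, so the sequence is locally split and $\overline{E}$ is again locally free. For the same two reasons the sequence stays exact after pullback by $\pi$. Put $E=\pi^*\overline{E}$.

Each $\pi^*B_a$ extends to a direct sum of powers of $\pi^*\sO_Y(1)$ on $X_R$. These line bundles are trivial on every $\Gamma_i$, because $\pi$ contracts $C_i$. By Remark \ref{triv} (ii), $\pi^*B_a$ is neutral with invariant zero. Repeated use of Lemma \ref{prop} (ii) shows that $E$ is neutral and that
$$\nu(E)=(-1)^j\nu(Q)=m_1>0.$$
Theorem \ref{main} now follows from Proposition \ref{obs}.

\section{Other Settings}\label{other}
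\subsection{K\"ahler manifolds}
A curve on a compact K\"ahler manifold is never homologous to zero. It can still have degree zero on all holomorphic line bundles, and Lemma \ref{vert} needs no more than this. We obtain a suitable curve by applying Kodaira's twisting construction \cite{Ko} to a fiber product of the kind studied by Schoen \cite{Sc}.

Let $f:J\to\proj^1$ be a complex elliptic K3 surface with a section, all of whose singular fibers are irreducible and nodal. Choose the coordinate so that the fiber over $0$ is singular. The fiber product $W=J\times_{\proj^1}J$ is smooth except at the points $(y,y)$, where $y$ is the node of a fiber. At such a point $W$ has the equation $x_1x_2=x_3x_4$, and the diagonal is the plane $x_1=x_3$, $x_2=x_4$. The blow-up $X_0\to W$ of the diagonal is therefore a projective small resolution.

Let $\pi:X_0\to\proj^1$ be the projection; its fibers are irreducible. Let $C\simeq\proj^1$ be the exceptional curve over $0$, and let $\Theta\subset X_0$ be the Cartier divisor which is the preimage of the diagonal. We have $\Theta\cdot C=-1$.

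The sheaf of vector fields on $J$ tangent to the fibers is $f^*\sO(-2)$, since $\omega_J$ is trivial. Such vector fields act on each factor of $W$, and they extend across the exceptional curves by Hartogs' theorem. This gives a map
$$\fa:=\sO_{\proj^1}(-2)^{\oplus2}\to\pi_*T_{X_0},$$
whose image consists of vector fields tangent to the fibers of $\pi$. On a smooth fiber $A$ it identifies the fiber of $\fa$ with $H^0(A,T_A)$. Also, $R^1f_*\sO_J=\sO(-2)$ and $W$ has rational singularities, so the K\"unneth formula gives
\begin{equation}\label{rone}
R^1\pi_*\sO_{X_0}\simeq\sO_{\proj^1}(-2)^{\oplus2}.
\end{equation}

Cover $\proj^1$ by $U_0=\proj^1\setminus\{\infty\}$ and $U_\infty=\proj^1\setminus\{0\}$. Represent the classes $s\in H^1(\proj^1,\fa)\simeq\CC^2$ by cocycles $\xi_s\in\fa(U_0\cap U_\infty)$ depending linearly on $s$. The vector field $\xi_s$ is complete, because it is tangent to compact fibers. Gluing $\pi^{-1}(U_0)$ to $\pi^{-1}(U_\infty)$ by $\exp(\xi_s)$, we get a holomorphic family of compact complex manifolds $X_s$, each with a map to $\proj^1$. Its Kodaira-Spencer map at $s=0$ is, up to sign, the natural map $H^1(\proj^1,\fa)\to H^1(X_0,T_{X_0})$. Every $X_s$ contains $\pi^{-1}(U_0)$, and in particular the curve $C$.

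\begin{lemma}\label{twist}
There exists $s$ such that $X_s$ is K\"ahler and every holomorphic line bundle on $X_s$ has degree zero on $C$.
\end{lemma}
\begin{proof}
Small deformations of a compact K\"ahler manifold are K\"ahler \cite{KS}, so $X_s$ is K\"ahler for all $s$ in a ball $B$ about $0$. Identify $H^2(X_s,\ZZ)$ with $H^2(X_0,\ZZ)$. For an integral class $c$, the set $B_c$ of those $s\in B$ for which $c$ has type $(1,1)$ is a closed analytic subset. Choose $s$ outside the countably many $B_c$ that are different from $B$.

Let $c$ be the first Chern class of a line bundle on $X_s$. Then $B_c=B$. In particular $c$ defines a class in $H^1(X_0,\Omega^1_{X_0})$. Differentiating at the origin (see \cite{Vo}, Section 5.3.2) shows that the map
\begin{equation}\label{contr}
H^1(\proj^1,\fa)\to H^1(X_0,T_{X_0})\overset{c}{\longrightarrow}H^2(X_0,\sO_{X_0})
\end{equation}
is zero.

Contraction with $c$ is a morphism $\pi^*\fa\to\sO_{X_0}[1]$, or by adjunction a morphism $\fa\to R\pi_*\sO_{X_0}[1]$. It induces (\ref{contr}) on $H^1$. On a smooth curve, $R\pi_*\sO_{X_0}$ is the direct sum of its shifted cohomology sheaves. Hence the component
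$$\phi:\fa\to R^1\pi_*\sO_{X_0}$$
induces the zero map on $H^1(\proj^1,-)$. By (\ref{rone}), $\phi$ is a constant $2\times2$ matrix. Since $H^1(\proj^1,\sO(-2))\neq0$, we get $\phi=0$. On a smooth fiber $A$, the map $\phi$ is the contraction $H^0(A,T_A)\to H^1(A,\sO_A)$ with $c|_A$. As $A$ is a complex torus, this contraction determines $c|_A$. So $c|_A=0$.

Let $F=\pi^{-1}(0)$, and let $H$ be an ample class on $X_0$. Since $F$ is homologous to $A$, we have $c\cdot H\cdot F=c^2\cdot F=0$. The surface $F$ is irreducible. By the Hodge index theorem, the pullback of $c$ to a resolution of $F$ is numerically trivial. Since $C\subset F$, it follows that $c\cdot C=0$.
\end{proof}

\subsection{Proof of \ref{kahler}}
Let $X=X_s$ be as in Lemma \ref{twist}, and write again $\pi:X\to\proj^1$. Let $\Delta\subset U_0$ be a disc about $0$ containing no other critical value of $\pi$.

We first carry the invariant over to this setting. Let $\iota:C\times\Delta\to X\times\Delta$ be the inclusion, and let $p:C\times\Delta\to\Delta$ be the projection. For a coherent sheaf $\F$ on $X\times\Delta$, the sheaves $R^qp_*(L\iota^*\F\otimes\sO_C(-1))$ are coherent by Grauert's theorem. Suppose that their stalks at $0$ have finite length, and let $\nu(\F)$ be the alternating sum of these lengths. This number is additive, and it is multiplied by $e$ under the base change $z\mapsto z^e$. A coherent sheaf on the manifold $X$ has locally a finite free resolution, so it has a determinant line bundle. By Lemma \ref{twist}, the proof of Lemma \ref{vert} therefore applies: $\nu$ vanishes on sheaves supported on $X\times\{0\}$. Lemma \ref{div} holds with the same proof. So does the inequality $\nu(\V)\leq0$ for locally free $\V$, from the proof of Proposition \ref{obs}.

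Consider the line bundle $L=\sO(2\Theta)$ on $\pi^{-1}(\Delta)$. For $b\in\Delta^*$, its restriction to $\pi^{-1}(b)=J_b\times J_b$ is the pullback of a line bundle of degree two by the difference map $J_b\times J_b\to J_b$. This restriction has a two-dimensional space of sections, which generates it. A basis of the free $\sO_\Delta$-module $\pi_*L$ thus gives a map $\sO^{\oplus2}\to L$ which is surjective over $\Delta^*$.

The graph of $\pi$ is a closed embedding $j:\pi^{-1}(\Delta)\to X\times\Delta$ onto a smooth divisor. Put
$$\F=\ker\big(\sO_{X\times\Delta}^{\oplus2}\to j_*L\big).$$
Over $\Delta^*$ this is the kernel of a surjection onto a line bundle on a Cartier divisor, so it is locally free of rank two. The cokernel of the map is supported on $X\times\{0\}$. The graph meets $C\times\Delta$ in the reduced curve $C\times\{0\}$. By Lemma \ref{div},
$$\nu(\F)=-\nu(j_*L)=-\deg L|_C=2.$$

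Suppose that a bundle $\V$ as in the statement exists. Shrink $\Delta'$, and let $\F'$ be the pullback of $\F^{\oplus m}\oplus\sO^{\oplus l}$ to $X\times\Delta'$ by $z\mapsto z^e$. Then $\nu(\F')=2em$. The direct images $R^q\mathrm{pr}_{2*}\mathcal{H}om(\F',\V)$ are coherent on $\Delta'$. After shrinking $\Delta'$ again they are all locally free away from $0$, and so their formation commutes with base change there. Choose $z_0\neq0$ in $\Delta'$ and an isomorphism $\F'_{z_0}\to\V_{z_0}$. Since $\Delta'$ is Stein, this isomorphism lifts to a homomorphism $\psi:\F'\to\V$.

The supports of the kernel and the cokernel of $\psi$ project to an analytic subset of $\Delta'$ not containing $z_0$, that is, to a discrete set. After a last shrinking they lie in $X\times\{0\}$. Hence $\nu(\V)$ is defined and equals $2em$. This contradicts $\nu(\V)\leq0$, and proves Theorem \ref{kahler}.

\subsection{Orbifold surfaces}
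On a stack, the stabilizers give a more elementary obstruction which is compatible with projectivity. Let $S$ be a smooth projective surface over an algebraically closed field $k$. Let $D=\sum D_i$ be a simple normal crossing divisor on $S$, and let $n_i\geq2$ be integers invertible in $k$. Let $\rho:\sS\to S$ be the stack obtained by taking an $n_i$-th root of each $D_i$ (see \cite{Ca}). It is a smooth proper tame Deligne-Mumford stack with coarse moduli space $S$.

\begin{proposition}\label{orb}
Suppose that the dual graph of $D$ contains a cycle, and put $R=k[[t]]$. Then there is a vector bundle $E$ of rank two on $\sS_K$ such that none of the bundles $E^{\oplus m}\oplus\sO^{\oplus l}$, $m\geq1$, $l\geq0$, extends to a vector bundle on $\sS_{R'}$ for any extension $R'$.
\end{proposition}
\begin{proof}
Regluing the trivial line bundle at a node which lies on a cycle defines a closed subgroup $\G_m$ of the Picard scheme of $D$. Let $N_t$ be the line bundle on $D_K$ given by $t\in\G_m(K)$. No nonzero power of $t$ is a unit of $R'$. Hence no nonzero power of $N_t$ extends to a line bundle on $D_{R'}$. The same is true for $N=N_t\otimes\sO_S(a)$, where $\sO_S(1)$ is ample. For $a\gg0$ the line bundle $N$ is generated by two sections, so there is an exact sequence
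$$0\to N^{-1}\to\sO_{D_K}^{\oplus2}\to N\to0.$$
Let $\sD=\sum\sD_i$ be the reduced preimage of $D$ in $\sS$, and put
$$E=\ker\big(\sO_{\sS_K}^{\oplus2}\to\rho^*N|_{\sD_K}\big).$$
Locally on $S_K$ near $D_K$, this sheaf is isomorphic to $\sO\oplus\sO(-\sD)$. In particular it is a vector bundle of rank two.

For a coherent sheaf $\V$ on a base change of $\sS$, put $\Phi(\V)=\rho_*(\V|_\sD)$. This construction commutes with flat base change. We claim that
$$\Phi(\sO)=\sO_D,\qquad\Phi(\sO(-\sD))=0.$$
Over a node of $D$, the stack $\sD$ is \'etale locally the quotient of $\Spec k[u,w]/(uw)$ by $\mu_{n_i}\times\mu_{n_j}$. The invariant functions are those on $D$. The weights occurring in $\sO(-\sD)|_\sD$ are $(1+b,1)$ and $(1,1+b)$ for $b\geq0$. None of them is trivial, because $n_i,n_j\geq2$. Over a smooth point of $D$ the only weight of $\sO_\sD$ is $0$, and the only weight of $\sO(-\sD)|_\sD$ is $1$. This proves the claim. It follows that the inclusion $E\subset\sO^{\oplus2}$ identifies $\Phi(E)$ with $N^{-1}$.

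Suppose that a vector bundle $\V$ on $\sS_{R'}$ extends $E^{\oplus m}\oplus\sO^{\oplus l}$. The stabilizers of $\sS$ are diagonalizable, so an eigenbasis of a fiber of $\V$ lifts to a local eigenbasis. Hence $\V$ is determined, \'etale locally on $S_{R'}$, by the representation of the stabilizer on its fiber. The multiplicities of the characters are locally constant along $(\sD_i)_{R'}$ and along $(\sD_i\cap\sD_j)_{R'}$, so they can be read off over $K'$. Therefore $\V$ is isomorphic to $\sO^{\oplus(m+l)}\oplus\sO(-\sD)^{\oplus m}$ \'etale locally near every point of $D_{R'}$. By the claim, $\Phi(\V)$ is a vector bundle on $D_{R'}$. Its determinant extends $N^{-m}$, which is impossible.
\end{proof}

\section{Hironaka's threefold}\label{hironaka}
The bundle produced in Section \ref{pf} has uncontrolled rank. For Hironaka's example (see \cite{H}, Appendix B, Example 3.4.1) a single elementary transformation of the trivial bundle, in the sense of Maruyama \cite{Ma}, is enough. The threefold maps to $\proj^3$, and its null system consists of two curves lying over two different points. We transform along a plane which, in the limit, passes through exactly one of these points.

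\subsection{}
In $\proj^3_\ZZ$, with coordinates $x_0,\dots,x_3$, consider the line and the conic
$$A=\{x_0=x_1=0\},\qquad B=\{x_0=0,\ x_1^2=x_2x_3\}.$$
Both are smooth over $\ZZ$. They meet in the two disjoint sections $p=(0:0:1:0)$ and $q=(0:0:0:1)$. On the chart $x_2=1$, the functions $x_0$, $x_1$ and $x_3-x_1^2$ are affine coordinates in which $A$ and $B$ are two of the coordinate axes. The same description holds near $q$, with $x_2$ and $x_3$ interchanged.

Over $\proj^3\setminus q$, blow up $A$ and then the strict transform of $B$. Over $\proj^3\setminus p$, blow up $B$ and then the strict transform of $A$. The two results agree over $\proj^3\setminus(p\cup q)$, where $A$ and $B$ are disjoint. They glue to a scheme $X$, smooth over $\ZZ$, with a proper morphism $\pi:X\to\proj^3_\ZZ$. Let $D_A$ and $D_B$ be the exceptional divisors dominating $A$ and $B$, and let $H$ be the pullback of the hyperplane class.

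Let $C_p\simeq\proj^1_\ZZ$ be the strict transform in $X$ of the fiber over $p$ of the first blow-up. Define $C_q$ in the same way. In both cases the center of the second blow-up meets this fiber in a single section, and is transverse to the first exceptional divisor. Hence over any field
$$\begin{array}{c|ccc}
 & H & D_A & D_B\\ \hline
C_p & 0 & -1 & 1\\
C_q & 0 & 1 & -1
\end{array}$$
is the table of intersection numbers.

\begin{lemma}\label{hirnull}
For every $R$, the curves $(C_p)_R$ and $(C_q)_R$, each with the line bundle $\sO_{\proj^1}(-1)$ and multiplicity $1$, form a null system on $X_R$.
\end{lemma}
\begin{proof}
Over any field, the divisors $D_A$ and $D_B$ are integral and their complement is $\proj^3\setminus(A\cup B)$. So $H$, $D_A$ and $D_B$ generate the Picard group. By the table, each has degree zero on $C_p+C_q$.
\end{proof}

\subsection{Proof of \ref{hir}}
Put $L=\sO_X(H-D_A)$. It has degree $-1$ on $C_q$. The equations $x_0,x_1$ of $A$ are sections of $L$. They generate $L$ over $\proj^3\setminus q$, because there the ideal of $A$ pulls back to $\sO(-D_A)$.

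Let $t\in R$ be a uniformizer, and let $Z\subset X_R$ be the Cartier divisor which is the preimage of the plane
$$x_2+t\,x_3=0.$$
Over $K$ this plane does not contain $q$, so $x_0$ and $x_1$ generate $L|_{Z_K}$. Define $E$ by the exact sequence
\begin{equation}\label{elem}
0\to E\to\sO_{X_K}^{\oplus2}\xrightarrow{\ (x_0,x_1)\ }L|_{Z_K}\to0.
\end{equation}
It is a vector bundle of rank two.

The linear form $x_2+tx_3$ takes the value $1$ at $p$ and the value $t$ at $q$. Hence $Z$ is disjoint from $(C_p)_R$, and it cuts out the special fiber on $(C_q)_R$. By Lemma \ref{div}, the sheaf $L|_{Z_K}$ is neutral for the null system of Lemma \ref{hirnull}, and
$$\nu(L|_{Z_K})=\deg L|_{C_q}=-1.$$
By (\ref{elem}) and Lemma \ref{prop} (ii), $E$ is neutral and $\nu(E)=1$. Proposition \ref{obs} now gives Theorem \ref{hir}.

\subsection{Proof of \ref{cor}}
For (i), take the scheme $X_R\times_R\proj^{n-3}_R$ and the pullback of $E\oplus\sO^{\oplus(r-2)}$. A locally free limit of this bundle would restrict, along a section of $\proj^{n-3}_R$, to a locally free limit of $E\oplus\sO^{\oplus(r-2)}$.

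For (ii), take the bundle (\ref{elem}) with $R=\ZZ_{(2)}$ and $t=2$. If $F$ is a number field, the localization of $\sO_F$ at a prime above $2$ is an extension of $R$. A vector bundle on $X_{\sO_F}$ extending $E_F$ would therefore give a locally free limit of $E$.

\begin{thebibliography}{LMB}
\bibitem[Ba]{Ba} W. Barth, \emph{Some properties of stable rank-2 vector bundles on $\proj_n$}, Math. Ann. 226 (1977), 125--150.
\bibitem[BR]{BR} S. M. Bhatwadekar and R. A. Rao, \emph{On a question of Quillen}, Trans. Amer. Math. Soc. 279 (1983), 801--810.
\bibitem[Ca]{Ca} C. Cadman, \emph{Using stacks to impose tangency conditions on curves}, Amer. J. Math. 129 (2007), 405--427.
\bibitem[Fa]{Fa} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993), 507--568.
\bibitem[H]{H} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.
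\bibitem[Ho]{Ho} G. Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) 14 (1964), 689--713.
\bibitem[KM]{KM} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I: Preliminaries on ``det'' and ``Div''}, Math. Scand. 39 (1976), 19--55.
\bibitem[Ko]{Ko} K. Kodaira, \emph{On compact analytic surfaces II, III}, Ann. of Math. 77 (1963), 563--626; 78 (1963), 1--40.
\bibitem[KS]{KS} K. Kodaira and D. C. Spencer, \emph{On deformations of complex analytic structures III: Stability theorems for complex structures}, Ann. of Math. 71 (1960), 43--76.
\bibitem[La]{La} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.
\bibitem[LMB]{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.
\bibitem[MTT]{MTT} D. Markushevich, A. S. Tikhomirov and G. Trautmann, \emph{Bubble tree compactification of moduli spaces of vector bundles on surfaces}, Cent. Eur. J. Math. 10 (2012), 1331--1355.
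\bibitem[Ma]{Ma} M. Maruyama, \emph{Elementary transformations in the theory of algebraic vector bundles}, in Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Math. 961, Springer, 1982, 241--266.
\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.
\bibitem[Sc]{Sc} C. Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. 197 (1988), 177--199.
\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}, https://stacks.math.columbia.edu.
\bibitem[Vo]{Vo} C. Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge University Press, 2003.
\end{thebibliography}
\end{document}
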